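# The sharp weak-coupling threshold for Hawkes processes with variable length memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite networks of Hodara and Löcherbach, in which each neuron forgets its input whenever it spikes. Let $\alpha$ be the Brémaud–Massoulié norm of the interaction and $\beta$ its rate-weighted first moment in time. We prove that a layered network has a unique stationary law, which can be perfectly simulated, when $\alpha e^\beta<1$. Uniqueness can fail at every point above this curve. We also remove the layering assumption at the cost of an explicit correction, and show that some correction is necessary. Our conditions do not involve the neighbourhood sizes that appear in Kalikow decompositions.

## 1. The model and previous results

Let $I$ be a countable set of neurons, $Z^i$ the spike train of $i$, and $L^i_t$ its last spike before $t$. Hodara and Löcherbach [HL] study processes on $\mathbb R$, without simultaneous spikes, with intensities

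$$\lambda^i_t=\psi_i\Big(\sum_{j\ne i}W_{j\to i}\min\Big\{K_{j\to i},\int_{(L^i_t,t)}g_j(t-s)\,Z^j(ds)\Big\}\Big).\tag{1}$$

Here $g_j\ge0$ is non-increasing, $\psi_i$ is non-decreasing with values in $[\delta_i,\Lambda_i]$, and $\psi_i/\Lambda_i$ is $\gamma$-Lipschitz. A *cascade* is a network divided into layers $(I_n)_{n\in\mathbb Z}$ such that $I_n$ receives input only from $I_{n-1}$.

Choose finite sets $\{i\}=V_i(1)\subset V_i(2)\subset\cdots$ exhausting the inputs of $i$, and put $k_{ij}=\min\{k:j\in V_i(k)\}$. The two main theorems of [HL] give existence, uniqueness and perfect simulation of a stationary law in the following cases. We have regrouped their sums.

* **Saturation theorem.** Here $g_j\equiv1$, $\delta_i>0$, and
$$\sup_i\ \gamma\sum_j|W_{j\to i}|K_{j\to i}\sum_{l\in V_i(k_{ij})}\frac{\Lambda_l-\delta_l}{\delta_i}<1.\tag{HL1}$$
* **Cascade theorem.** Here the network is a cascade, $K\equiv\infty$, and, writing $k=\max(k_{ij},\lceil x\rceil)$,
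$$\sup_i\ \gamma\sum_j|W_{j\to i}|\Lambda_j\int_0^\infty g_j(x)\Big(1+k\sum_{l\in V_i(k)}\Lambda_l\Big)dx<1.\tag{HL2}$$

The closest later results known to me are these.

* Phi, Löcherbach and Reynaud-Bouret [PLR] construct Kalikow decompositions that do not depend on a dominating Poisson process. Their algorithm needs the clan generated by the sampled neighbourhoods to be finite.
* Goncalves and Gresland [GG] and Goncalves and Mauffret [GM] treat strong spontaneous activity. The criterion of [GM], for nearest neighbours on $\mathbb Z$, is $\Lambda-\delta<\delta$.
* Quayle, Bonnet and Sangnier [QBS] prove non-explosion for finite networks.

For finite networks *without* reset, Brémaud and Massoulié [BM] proved stability when the matrix of integrated Lipschitz kernels has spectral radius below one. We determine what this condition becomes in the presence of reset.

## 2. Results

We use a more general model than (1). Let
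$$\xi^i_t(Z)=\{(j,t-s):j\neq i,\ s\in Z^j,\ L^i_t<s<t\}$$
be the input that $i$ remembers at time $t$. We take $\lambda^i_t=F_i(\xi^i_t(Z))$, where $F_i$ is measurable and

$$\delta_i\le F_i\le\Lambda_i,\qquad |F_i(\xi)-F_i(\xi')|\le\sum_{(j,x)\in\xi\triangle\xi'}a_{ij}(x).\tag{2}$$

Here $\delta_i\ge0$, $0<\Lambda_i<\infty$, $a_{ij}\geq 0$ and $a_{ii}=0$. No monotonicity is assumed. Model (1) satisfies (2) with
$$a_{ij}=\operatorname{Lip}(\psi_i)\,|W_{j\to i}|\min(g_j,K_{j\to i}),$$
if we set $F_i=\psi_i(0)$ where the series in (1) is not absolutely convergent.

Write $j\leadsto i$ if $j\ne i$ and a directed path of nonzero synapses leads from $j$ to $i$. Define

$$\alpha_{ij}=\int_0^\infty a_{ij}(x)\,dx,\qquad \beta_i=\sum_j\Lambda_j\int_0^\infty x\,a_{ij}(x)\,dx,\qquad \varepsilon=\int_0^\infty\sup_{i,j}a_{ij}(x)\,dx,$$

$$c_{ij}=\mathbf 1_{\{j\leadsto i\}}\sum_k\Lambda_k\iint_{0<x<y}x\,a_{jk}(x)\,a_{ik}(y)\,dx\,dy,$$

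$$\alpha=\sup_i\frac1{\Lambda_i}\sum_j\alpha_{ij}\Lambda_j,\qquad\beta=\sup_i\beta_i.$$

Thus $\varepsilon$ bounds the strength of a single synapse, and $c_{ij}$ measures the input shared by two neurons on one directed path. In a cascade $c\equiv0$, because neurons with a common input lie in the same layer.

Let $N$ be a Poisson process of *atoms* $(i,t,z)$, with $t\in\mathbb R$, $0<z<\Lambda_i$ and intensity $dt\,dz$. A *solution* is a set $Z\subset N$ such that an atom $(i,t,z)$ belongs to $Z$ exactly when $z\le F_i(\xi^i_t(Z))$. Call the network **perfectly simulable** if the following hold.

1. Almost surely there is exactly one solution.
2. Its law is stationary and is the only law of a process on $\mathbb R$, stationary or not, with the prescribed intensities.
3. The algorithm of Section 3 almost surely determines it on any finite set of neurons and any bounded time interval after finitely many acceptance tests.

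**Theorem 1.** *On an arbitrary network, define a matrix $M$ and a vector $\omega$ in any one of the following ways.*

* **(A)** *If all $\beta_i<\infty$, let $m_i=e^{\beta_i}$, $\ M_{ij}=m_i(\alpha_{ij}+c_{ij})$ and $\omega_i=\Lambda_i$.*
* **(B)** *If all $e^{-\beta_i}>3\sqrt\varepsilon$, let $m_i=(e^{-\beta_i}-3\sqrt\varepsilon)^{-1}$, $\ M_{ij}=m_i\alpha_{ij}$ and $\omega_i=\Lambda_i$.*
* **(C)** *If all $\delta_i>0$, let $M_{ij}=\frac{\Lambda_i}{\delta_i}\int_0^\infty a_{ij}(x)e^{-\delta_ix}dx$ and $\omega_i=\Lambda_i-\delta_i$.*

*If $\sum_{n\ge0}(M^n\omega)_i<\infty$ for every $i$, then the network is perfectly simulable.*

The series converges whenever $Mv\le\kappa v$ for some finite vector $v\ge\omega$ and some $\kappa<1$.

**Corollary 2.** *The following are perfectly simulable:*

1. *every cascade with $\alpha e^\beta<1$;*
2. *every network with $\alpha+3\sqrt\varepsilon<e^{-\beta}$.*

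**Theorem 3 (sharpness).** *Let $\alpha_0,\beta_0>0$. The following networks exist within model (1), with $K\equiv\infty$.*

1. *If $\alpha_0e^{\beta_0}>1$, there is a cascade with $\alpha\le\alpha_0$ and $\beta\le\beta_0$ that has two distinct stationary laws. All its $\Lambda_i$ are equal, and $\varepsilon$ can be made arbitrarily small.*
2. *However small $\alpha_0$ and $\beta_0$ are, there is an acyclic network with $\alpha\le\alpha_0$ and $\beta\le\beta_0$ that has two distinct stationary laws.*

Thus $\alpha e^\beta=1$ is the exact boundary of guaranteed uniqueness for cascades. It is also the exact boundary for arbitrary networks in the limit of weak individual synapses. In particular, the Brémaud–Massoulié condition $\alpha<1$ does not suffice once there is reset. Part 2 shows that $c$ and $\varepsilon$ cannot simply be deleted from Theorem 1. The critical case $\alpha e^\beta=1$ is not treated.

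Section 8 shows that Theorem 1 strictly contains the cascade theorem and makes the other comparisons.

**Tools and credit.** We use three standard facts.

* *Mecke's formula* [LP]. For a Poisson process $\mathcal P$ with diffuse intensity $\nu$ and $H\geq0$,
$$\mathbb E\sum_{f\in\mathcal P}H(f,\mathcal P\setminus\{f\})=\int\mathbb E H(f,\mathcal P)\,\nu(df).$$
* *Poisson embedding* [BM, Lemmas 3 and 4]. Keeping the atoms below a predictable level gives a process with that intensity. Conversely, every process with such intensities and no simultaneous spikes arises this way on an extended probability space.
* *Uniqueness of the law* [J]. The law of a non-explosive point process on $[0,T]$ with finitely many types is determined by its intensities as functions of its own past.

The algorithm is coupling from the past [PW] with a bounding chain [H]. Domination by a linear Hawkes process comes from [BM], and the cluster representation from [HO]. Infinite-server queues were used for the regeneration of Hawkes processes in [CGMT, G]. The new ingredients are the estimates of the uncertainty created by resets (Sections 5 and 6) and the counterexamples.

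## 3. The algorithm

In cases (A) and (B) we take $\delta_i=0$. An atom with $z<\delta_i$ is called *spontaneous*. A *window* is a set $J\times(t_0,\infty)$ with $J\subset I$ finite.

Given a window, we label each atom $1$, $0$ or $?$. Outside the window, spontaneous atoms get $1$ and all others get $?$. Inside, we proceed chronologically. At $(i,t)$ form two sets of earlier atoms of the other neurons, recorded as pairs $(j,t-s)$:

* $\xi^-$ consists of the atoms labelled $1$ that follow the last atom of $i$ labelled $1$ or $?$;
* $\xi^+$ consists of the atoms labelled $1$ or $?$ that follow the last atom of $i$ labelled $1$.

A missing last atom is placed at $-\infty$. Let $\underline\lambda_i(t)$ and $\overline\lambda_i(t)$ be the infimum and supremum of $F_i(\xi)$ over $\xi^-\subset\xi\subset\xi^+$. The *acceptance test* gives the atom $(i,t,z)$ the label $1$ if $z\le\underline\lambda_i(t)$, the label $0$ if $z>\overline\lambda_i(t)$, and $?$ otherwise.

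The algorithm enlarges the window, keeping the same $N$, until no target atom is labelled $?$.

If $\sum_{\xi^+}a_{ij}(x)<\infty$, then by (2) the extrema can be taken over finite enlargements of $\xi^-$, so they are measurable. In cases (A) and (B) this holds almost surely at each $t$. In general the extrema are universally measurable functions of the strict past, which suffices. In model (1) they are obtained by including or excluding each optional input according to its sign.

As in the cascade algorithm of [HL], a test may involve a series over Poisson times when the range is infinite. If each neuron has finitely many inputs, and either its kernels have bounded support or $\delta_i>0$, each test reads only finitely many atoms.

For the window $J\times(0,\infty)$ and $i\in J$, put
$$\rho_i(J,T)=\mathbb E\big[\overline\lambda_i(T)-\underline\lambda_i(T)\big].$$
Let $Y_i$ be the expected number of $?$-atoms of $i$ in $(0,T)$.

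**Lemma 4.** *We have $\rho_i(J,T)\le Y_i/T$. If $\inf_{J,T}\rho_i(J,T)=0$ for all $i$, the network is perfectly simulable.*

*Proof.* Suppose that $Z\subset N$ respects all labels $0$ and $1$ before time $t$. Then $\xi^-\subset\xi^i_t(Z)\subset\xi^+$, and so
$$\underline\lambda_i(t)\le F_i(\xi^i_t(Z))\le\overline\lambda_i(t).\tag{3}$$
By chronological induction, every solution respects all labels $0$ and $1$.

Replacing a $?$ by $0$ or $1$ enlarges $\xi^-$ and shrinks $\xi^+$. By induction again, enlarging the window preserves the labels $0$ and $1$ and shrinks the intervals $[\underline\lambda_i,\overline\lambda_i]$. By translation invariance, $\rho_i$ is therefore non-increasing in $J$ and $T$. Hence
$$Y_i=\int_0^T\rho_i(J,t)\,dt\ge T\rho_i(J,T).$$

The window $J\times(u-T,\infty)$ leaves on average at most $(v-u)\rho_i(J,T)$ atoms of $i$ undecided in $(u,v)$. Under the hypothesis, every atom is therefore eventually decided along any increasing sequence of windows exhausting $I\times\mathbb R$.

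Let $Z$ be the set of atoms eventually labelled $1$. By (3) it is a solution. It is the only one, since all solutions respect the labels. It is adapted to $N$, so it has the prescribed intensities. By uniqueness it commutes with time shifts, so it is stationary. Uniqueness in law follows from Poisson embedding. ∎

## 4. Domination by a branching structure

In Sections 4–6 we are in case (A) or (B). Fix the window $J\times(0,\infty)$ and a horizon $T$, and condition on the atoms outside the window. Since $M^n\Lambda\to0$ and all $\Lambda_j>0$, the restriction $M_J$ of $M$ to $J$ has spectral radius below one.

Put
$$\sigma_i(t)=\sum_{(j,s)\text{ outside},\ s<t}a_{ij}(t-s),\qquad S_i=\int_0^T\sigma_i(t)\,dt.$$
The unconditional mean of $S_i$ is at most $T\sum_j\alpha_{ij}\Lambda_j$, so $S_i$ is almost surely finite.

Each element of $\xi^+\setminus\xi^-$ is either a $?$-atom, or a $1$-atom followed by a $?$-atom of $i$. Hence

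$$\overline\lambda_i(t)-\underline\lambda_i(t)\le\sigma_i(t)+\sum_{(j,s)\text{ labelled }?}a_{ij}(t-s)+\sum_{\substack{(j,s)\text{ labelled }1\\ i\text{ has a ? in }(s,t)}}a_{ij}(t-s),\tag{4}$$

where both sums run over $J\times(0,t)$.

Now build a linear Hawkes process on $J\times(0,T)$ with two independent kinds of roots. On neuron $i$, *witnesses* form a Poisson process of rate $\Lambda_i$, and *seeds* form a Poisson process of intensity $\sigma_i$. Every point $(j,s)$ independently has children on each $i\in J$ at rate $a_{ij}(t-s)$ for $s<t<T$.

A *family* is a root together with its descendants. The families form a Poisson process $\mathcal P$, whose intensity we call $\nu$. The expected total number of points is finite, because $\alpha_{ij}\le M_{ij}$.

Define two kinds of steps between points that are not witnesses.

* A *direct step* goes from a point to one of its children.
* A *reset step* goes from $(i,u)$ to $(i,t)$ if $(i,t)$ is a child of a witness born at a time $s$ with $s<u<t$.

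A point is *infected* if it is a seed or can be reached from a seed by such steps. Let $X_i$ be the expected number of infected points on $i$.

**Lemma 5.** *The conditional mean number of $?$-atoms of $i$ in $(0,T)$ is at most $X_i$.*

*Proof.* The atoms labelled $1$ and $?$ form a point process with intensities $\underline\lambda_i$ and $\overline\lambda_i-\underline\lambda_i$. These are functions of its own past, since $0$-atoms play no role in the tests. We construct a copy by thinning the branching structure chronologically.

Keep a witness $(i,t)$, with label $1$, with probability $\underline\lambda_i(t)/\Lambda_i$. Call any other point $(i,t)$ *eligible* if one of the following holds:

* it is a seed;
* its parent was kept with label $?$;
* its parent is a witness born at time $s$, and a point of $i$ in $(s,t)$ was kept with label $?$.

Eligible points arrive on $i$ with a predictable intensity $e_i(t)$ that is at least the right side of (4). Keep each, with label $?$, with probability $(\overline\lambda_i(t)-\underline\lambda_i(t))/e_i(t)$.

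The kept points have the required intensities, and hence the required law. By induction, every point kept with label $?$ is infected. ∎

**Proposition 6.** *In cases (A) and (B), $X\le\sum_{n\ge0}M_J^n(mS)$, where $(mS)_i=m_iS_i$.*

The proposition is proved in the next two sections. We first deduce the theorem.

*Proof of Theorem 1 in cases (A) and (B).* Let $\chi_j(x)=\min(1,x/T)$ for $j\in J$, and $\chi_j\equiv1$ otherwise. Put
$$b_k=m_k\sum_j\Lambda_j\int_0^\infty a_{kj}(x)\chi_j(x)\,dx\qquad(k\in I).$$
For $k\in J$, averaging over the outside atoms gives $m_k\mathbb ES_k=Tb_k$. Lemmas 4 and 5 and Proposition 6 now give the explicit bound
$$\rho_i(J,T)\le\sum_{n\ge0}(M^nb)_i.\tag{5}$$
We have $b\le M\Lambda$, and $b\to0$ coordinatewise as $J\uparrow I$ and $T\to\infty$. By dominated convergence the right side of (5) tends to zero, and Lemma 4 applies. ∎

## 5. Proof of Proposition 6 in case (A)

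The factor $e^\beta$ comes from a variant of the classical busy-period formula for the $M/G/\infty$ queue.

**Lemma 7.** *Let $k\ge0$ be integrable, with $\int_0^\infty xk(x)\,dx\le B$. Consider a Poisson collection of intervals $(t,t+x)$, $t>0$, with intensity $dt\,k(x)\,dx$. For $h>0$, let $D$ be the first uncovered point of $[h,\infty)$. Then $\mathbb ED\le e^{B}h$.*

*Proof.* The probability that $t$ is uncovered is
$$p(t)=\exp\Big(-\int k(x)\min(x,t)\,dx\Big)\in[e^{-B},1].$$
Reveal the intervals in order of their left endpoints. Then $D$ is a stopping time, and no interval started before $D$ extends beyond it. The strong Markov property gives
$$p(t)=\mathbb E[p(t-D);\,D\le t]\qquad(t\ge h).$$
Put $G(R)=\int_0^Rp$. Integrating over $[h,R]$ gives $G(R)-G(h)=\mathbb E\,G((R-D)_+)$. Therefore
$$h\ge G(h)=\mathbb E\big[G(R)-G((R-D)_+)\big]\ge e^{-B}\,\mathbb E\min(D,R).$$
Let $R\to\infty$. ∎

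Fix $i\in J$, $h>0$ and $q\in\mathbb R$. We bound the probability of the event
$$E_q=\{\text{some point of }i\text{ in }(q-h,q)\text{ is infected}\}.$$

**Linked times.** For a witness family $f$, let $s(f)$ be the birth time of its root. Let $r(f)$ be the time of the root's last child on $i$ before $q$. Put $r(f)=-\infty$ if there is no such child, and also for seed families. For fixed $r$, the restrictions
$$\mathcal P_{>r}=\{f\in\mathcal P:r(f)>r\},\qquad\mathcal P_{\le r}=\mathcal P\setminus\mathcal P_{>r}$$
are independent.

Call a time $r<q$ *linked* if the intervals $(s(f),r(f))$ cover $[r,q-h]$. This holds vacuously when $r>q-h$. Whether $r$ is linked depends only on $\mathcal P_{>r}$. If $r$ is linked, so is every time in $(r,q)$.

The pairs $(s(f),r(f))$ with $r(f)>-\infty$ form a Poisson process of intensity at most $k(r-s)\,ds\,dr$, where $k=\sum_{j\in J}\Lambda_ja_{ij}$. Reverse time at $q$ and apply Lemma 7. With $\pi(x)=\mathbf 1_{\{x>0\}}\mathbb P(D>x)$, which does not depend on $q$, we obtain
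$$\mathbb P(r\text{ is linked})\le\pi(q-r),\qquad\int\pi\le e^{\beta_i}h.\tag{6}$$

**Decomposing an infection path.** On $E_q$, choose a path from a seed to a point of $i$ in $(q-h,q)$. Stop it at its first point $y=(i,r)$ that lies on $i$ at a linked time. We use the following observation twice.

> (∗) No earlier point $(i,u)$ of the path satisfies $s(f)<u<r\le r(f)$ for a witness family $f$.

Indeed, $f$ would then cover $[u,r)$. So $u$ would be linked, contrary to the choice of $y$.

Call a point *primary* if it is a seed or a child of an infected point. By (∗), the step into $y$ is not a reset step, so $y$ is primary. We split $E_q$ according to whether the stopped path meets a family in $\mathcal P_{>r}$.

**Case 1: it meets no such family.** Then $y$ is already primary in the configuration $\mathcal P_{\le r}$. Apply Mecke's formula to the family $f$ containing $y$. Once $f$ and $y$ are fixed, so is $r$. Independence of the two restrictions bounds the probability of Case 1 by
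$$\int\nu(df)\sum_{\substack{y=(i,r)\in f\\ r(f)\le r}}\pi(q-r)\;\mathbb P\big(y\text{ is primary in }\mathcal P_{\le r}\cup\{f\}\big).$$
Being primary is preserved when families are added. So we may replace $\mathcal P_{\le r}$ by $\mathcal P$ and drop the constraint $r(f)\le r$. Mecke's formula then turns the bound into
$$\mathbb E\sum_{(i,r)\text{ primary}}\pi(q-r).$$

Whether a point is infected is determined at its birth, independently of its offspring. The expected number of primary points on $i$ is therefore at most $S_i+\sum_j\alpha_{ij}X_j$. By (6),
$$\int\mathbb P(\text{Case 1})\,dq\le e^{\beta_i}h\Big(S_i+\sum_{j\in J}\alpha_{ij}X_j\Big).\tag{7}$$

**Case 2: it meets such a family.** Let $f$ be the first one met. It is a witness family, and direct steps stay within a family. So the path enters $f$ by a reset step $(j,u)\to(j,t)$, where $(j,t)$ is a child of the root of $f$ and
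$$s(f)<u<t\le r<r(f).$$
By (∗), $j\ne i$. Since the path continues to $y$, we have $j\leadsto i$. Moreover:

* the time $r(f)$ is linked, an event that depends only on $\mathcal P_{>r(f)}$;
* some point of $j$ in $(s(f),t)$ is infected within $\mathcal P_{\le r(f)}\setminus\{f\}$.

After Mecke's formula is applied to $f$, these two events are independent. Let $\mu_j$ be the mean measure of the infected times on $j$, whose total mass is $X_j$. The two probabilities are at most $\pi(q-r(f))$ and $\mu_j((s(f),t))$.

Sum over the children $(j,t)$ of the root. Bound the factor involving $r(f)$ by the sum over all children of the root on $i$ after $t$. The children on $i$ and on $j$ form independent Poisson processes. Hence the probability of Case 2 is at most
$$\sum_{\substack{j\in J\\ j\leadsto i}}\sum_{l\in J}\Lambda_l\int_{\mathbb R}ds\iint_{0<x<x'}a_{jl}(x)\,a_{il}(x')\,\pi(q-s-x')\,\mu_j((s,s+x))\,dx\,dx'.$$
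Integrate first in $q$ and then in $s$. Since $\int\mu_j((s,s+x))\,ds=xX_j$, we get
$$\int\mathbb P(\text{Case 2})\,dq\le e^{\beta_i}h\sum_{j\in J}c_{ij}X_j.\tag{8}$$

**Conclusion.** The integral $\int\mathbb P(E_q)\,dq$ is the expected length of the union of the intervals $(t,t+h)$ over infected points $(i,t)$. These points have distinct times, and their number is integrable. Hence $h^{-1}\int\mathbb P(E_q)\,dq\to X_i$ as $h\downarrow0$.

Now (7) and (8) give $X\le mS+M_JX$. Since $X$ is finite and $M_J^n\to0$, iteration proves the proposition in case (A). ∎

## 6. Proof of Proposition 6 in case (B)

We may assume $\varepsilon>0$, since otherwise no point has children and $X=S$.

A *greedy step* from $(i,u)$ goes to the first point of $i$ after $u$ whose parent is a witness born before $u$. Every reset step is a concatenation of greedy steps. It therefore suffices to count paths made of direct and greedy steps.

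Fix an itinerary: start at a seed on $i_0$, take $n_0$ greedy steps, take a direct step to $i_1$, take $n_1$ greedy steps, and so on, ending with $n_p$ greedy steps on $i_p$.

Condition on the witnesses and their children, which determine all greedy steps. Integrate successively over the seed and over the Poisson offspring used in the direct steps. The expected number of paths with this itinerary is then
$$S_{i_0}\,\alpha_{i_1i_0}\cdots\alpha_{i_pi_{p-1}}\;\mathbb P(\text{a walker completes the itinerary before }T).\tag{9}$$
The walker starts at an independent time with density $\sigma_{i_0}/S_{i_0}$. A direct step from $j$ to $i$ adds an independent delay with density $a_{ij}/\alpha_{ij}$. Greedy steps are taken as defined above. Itineraries with a vanishing prefactor are omitted.

At each greedy step, reveal only its endpoint and the neuron and birth time of its parent witness. Call that witness *known*. Given the information revealed up to the walker's current time $u$, two facts hold.

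* The children of known witnesses after $u$ are still Poisson with their original rates, since the information concerns only times up to $u$.
* The unknown witnesses, marked by their children, form a Poisson process of intensity at most the original one. Indeed, all we have learned about them is that none has a child that would have ended an earlier greedy step sooner.

Let $\bar a=\sup_{i,j}a_{ij}$. For the current known set and $t\ge u$, put
$$Q(t)=\sum_{\text{known }(j,s)}\int_{t-s}^\infty\bar a(x)\,dx.$$
This function is non-increasing. Adding a known witness raises it by at most $\varepsilon$. Let $Q^*$ denote its value at the walker's time, using the known set at that time, and put $\theta=\varepsilon^{-1/2}$. Direct steps do not increase $Q^*$.

Consider a greedy step from $(i,u)$. The number of unknown witnesses born before $u$ that have a child on $i$ after $u$ is Poisson, with mean at most
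$$\sum_j\Lambda_j\int_0^\infty\!\!\int_v^\infty a_{ij}(x)\,dx\,dv=\beta_i.$$
So the step uses an unknown witness with probability at most $1-e^{-\beta_i}$. Known witnesses have children on $i$ at rate at most $-Q'(t)$. Therefore, conditionally on the revealed information,

$$\begin{aligned}\mathbb E\big[e^{\theta Q^*_{\rm new}};\text{ the step exists}\big]&\le(1-e^{-\beta_i})e^{\theta(Q(u)+\varepsilon)}+\int_u^\infty(-Q'(t))e^{\theta Q(t)}dt\\&\le\big((1-e^{-\beta_i})e^{\sqrt\varepsilon}+\sqrt\varepsilon\big)e^{\theta Q(u)}\\&\le\zeta_i\,e^{\theta Q(u)},\end{aligned}$$

where $\zeta_i=1-e^{-\beta_i}+3\sqrt\varepsilon<1$. The last line uses $e^{\sqrt\varepsilon}\le1+2\sqrt\varepsilon$, which holds because $\sqrt\varepsilon<1/3$.

Initially $Q^*=0$, and always $e^{\theta Q^*}\ge1$. So the probability in (9) is at most $\prod_l\zeta_{i_l}^{n_l}$. Finally $\sum_{n\geq0}\zeta_i^n=m_i$, and summing (9) over itineraries proves the proposition. ∎

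## 7. Proof of Theorem 1 in case (C)

Use the window $J\times(0,\infty)$ and fix $i\in J$. The spontaneous atoms of $i$ cut $(0,\infty)$ into cycles. The initial cycle contains on average $\omega_i/\delta_i$ non-spontaneous atoms of $i$.

In every later cycle, call the first $?$-atom of $i$, if there is one, its *leader*. By the strong Markov property, a leader is followed in its cycle by $\omega_i/\delta_i$ non-spontaneous atoms of $i$ on average. So each leader accounts for at most $\Lambda_i/\delta_i$ undecided atoms on average, including itself.

In such a cycle, the last spike of $i$ is known until the leader occurs. During that time $\xi^+\setminus\xi^-$ contains only $?$-atoms born in the current cycle. By (2), leaders have intensity at most
$$\sum_{\substack{(j,s)\text{ labelled }?\\0<s<t}}a_{ij}(t-s)\,\mathbf 1\{i\text{ has no spontaneous atom in }(s,t)\}.$$
The label of $(j,s)$ is independent of $N$ after $s$, so the indicator contributes a factor $e^{-\delta_i(t-s)}$. This gives
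$$Y_i\le\frac{\omega_i}{\delta_i}+\sum_{j\in J}M_{ij}Y_j+T\sum_{j\notin J}M_{ij}\omega_j.$$
Since $Y\le T\omega$ and $M^n\omega\to0$, iteration yields
$$\frac{Y_i}T\le\frac{\sum_{n\ge0}(M^n\omega)_i}{T\min_{j\in J}\delta_j}+\sum_{n\ge1}\big(M^n(\omega\mathbf 1_{I\setminus J})\big)_i.$$
Let $T\to\infty$ and then $J\uparrow I$. The right side tends to zero by dominated convergence, and Lemma 4 applies. ∎

Corollary 2 follows from cases (A) and (B) with $v=\Lambda$.

## 8. Comparison with earlier criteria

**The cascade theorem.** Take $a_{ij}=\gamma\Lambda_i|W_{j\to i}|g_j$ and put $u_i=\Lambda_i^{-1}\sum_j\alpha_{ij}\Lambda_j$. Since $i\in V_i(k)$ and $k\ge x$, the bracket in (HL2) is at least $1+x\Lambda_i$. Thus (HL2) implies $u_i+\beta_i\le\kappa$ for some $\kappa<1$. Then
$$u_i\le\kappa(1-\beta_i)\le\kappa e^{-\beta_i},$$
so $M\Lambda\le\kappa\Lambda$ in case (A). Theorem 1 therefore contains the cascade theorem.

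The gain is unbounded. Spread a fixed total weight over $d$ identical inputs. The left side of (HL2) grows at least linearly in $d$, while $\alpha$ and $\beta$ do not change. In the example of [HL] with weights decaying like distance$^{-p}$ in one-dimensional layers, their condition needs $p>3$. Ours applies for every $p>1$, which is the whole summable range.

**Recurrent networks.** In model (1), suppose that $\Lambda_i=\Lambda$ and $g_j=g$, and that all row and column sums of $(|W_{j\to i}|)$ are at most $W$. Put
$$\bar\alpha=\gamma\Lambda W\int g,\qquad\bar\beta=\gamma\Lambda^2W\int xg(x)\,dx.$$
Since $\iint_{x<y}xg(x)g(y)\,dx\,dy\le\frac12\int g\int xg$, we have $\sum_jc_{ij}\le\bar\alpha\bar\beta/2$. So the network is perfectly simulable as soon as
$$\bar\alpha\,(1+\bar\beta/2)\,e^{\bar\beta}<1.\tag{10}$$
This requires no layers, no saturation and no spontaneous spikes.

For translation-invariant weights on $\mathbb Z^d$ with total absolute weight $W$, (HL2) implies $\bar\alpha+2\bar\beta<1$, because $V_i(k)\supset\{i,j\}$. This implies (10). For such networks the cascade hypothesis can thus be deleted from the theorem of [HL].

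**The saturation theorem.** If $g_j\equiv1$ and $\sup_i\Lambda_i<\infty$, case (C) applies whenever
$$\sup_i\gamma(\Lambda_i/\delta_i)^2\sum_j|W_{j\to i}|<1.$$
This holds uniformly in the thresholds, including $K=\infty$.

Case (C) also contains (HL1) when $\gamma$ is a Lipschitz constant of $\psi_i/v_i$, where $v_i=\Lambda_i-\delta_i$. To see this, put
$$y_i=\frac{\gamma v_i}{\delta_i}\sum_j|W_{j\to i}|K_{j\to i},\qquad u_i=\frac\gamma{\delta_i}\sum_j|W_{j\to i}|K_{j\to i}v_j.$$
Then (HL1) gives $u_i+y_i\le\kappa<1$. Apply (C) with the bounds $\inf F_i$ and $\sup F_i$, which satisfy $\sup F_i/\inf F_i\le1+y_i$. We get $(Mv)_i\le(1+y_i)u_iv_i\le\kappa v_i$.

This is the normalisation that the argument of [HL] requires. It explores non-spontaneous atoms, and conditioning an atom to be non-spontaneous multiplies the Kalikow weights of non-empty neighbourhoods by $\Lambda_i/v_i$. I do not claim to recover (HL1) with the smaller constant $\gamma$ printed there.

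**Strong spontaneous activity.** The criterion of [GM] fails once $\Lambda\ge2\delta$, however weak the synapses are. Condition (10) allows every $\delta\ge0$.

Their criterion places no restriction on the weights, so it does not follow from our matrix conditions. Our algorithm nevertheless terminates in their regime. Their backward exploration removes a site at its spontaneous atoms and adds a neighbouring site at that site's non-spontaneous atoms. Suppose it dies out, and take a window containing all the explored atoms. By chronological induction, $\xi^-$ and $\xi^+$ agree on the two neighbours at every explored non-spontaneous atom, so all these atoms are decided.

The exploration is dominated by the contact process with parameter $(\Lambda-\delta)/\delta$, whose critical value on $\mathbb Z$ exceeds $1.5$ [ZG]. This standard comparison shows that $\Lambda-\delta\le1.5\,\delta$ suffices.

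## 9. Proof of Theorem 3

### 9.1 A source of non-uniqueness

Fix $w,\tau>0$ and put $g=\tau^{-1}\mathbf 1_{[0,\tau]}$. A *unit* is a finite acyclic network of type (1), with $K\equiv\infty$, whose kernels are multiples of indicators of bounded intervals $[0,R]$. One neuron is its *output*, with rate at most $\Lambda$. Its neurons may also receive private external pools of two kinds.

* A *signal pool* consists of $d$ spike trains, each with weight $w/d$ and kernel $g$.
* A *pacemaker pool* consists of $d$ Poisson neurons of a fixed rate, with a fixed kernel of the above form and a fixed total weight shared equally.

Let $\mathcal N_d$ be the infinite rooted tree of units in which every signal train is the output of a separate unit one level further from the root.

Call a *gap* a time interval that is longer than all kernel supports and contains no atom of the unit's own Poisson process. After a gap, the unit's earlier spikes are irrelevant. Given its external inputs, a unit therefore has a unique solution, which is causal and commutes with time shifts.

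In the *ideal unit at level $r$*, each pool is replaced by its mean, with signal trains of rate $r$. A signal pool then contributes $wr\min(1,x/\tau)$ to a neuron whose last spike was a time $x$ ago. Let $\Phi(r)$ be the output rate of the ideal unit.

**Lemma 8.** *Suppose that $0<r_0<r_1<\Lambda$ and*
$$\sup_{[0,r_0]}\Phi<r_0,\qquad\inf_{[r_1,\Lambda]}\Phi>r_1.$$
*Then $\mathcal N_d$ has two distinct stationary laws for all large $d$.*

*Proof.* Let $\mathcal K$ be the set of stationary laws of counting measures $U$ with rate at most $\Lambda$ and $\mathbb E[U((0,1])^2]\le\Lambda+\Lambda^2$. This set is convex and weakly compact. The rate is continuous on it, by uniform integrability.

For $\mu\in\mathcal K$, let $\mathcal T\mu$ be the output law of a unit whose signal trains are independent with law $\mu$. The output is a thinning of a Poisson process of rate $\Lambda$, so $\mathcal T\mu\in\mathcal K$.

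*The map $\mathcal T$ is continuous.* Realise convergent input laws by almost surely convergent inputs, independent of the unit's Poisson process. The output on a bounded interval depends on the inputs only through their counts in finitely many intervals. The endpoints of these intervals are determined by the unit's Poisson process. Almost surely no endpoint is a point of a limiting input, so all these counts eventually agree with their limits.

*If $\mu$ has rate $r$, the rate of $\mathcal T\mu$ is $\Phi(r)+O(d^{-1/2})$, uniformly on $\mathcal K$.* Drive the real and ideal units with the same atoms. Let $n$ be the number of atoms between the last gap before time $0$ and time $1$. Then $\mathbb En^2<\infty$, by a geometric tail bound.

The ideal unit is independent of the pools. At any of its atoms, the real pooled input since the ideal last spike therefore differs from its mean by $O(d^{-1/2})$ in conditional $L^2$. The rate functions are Lipschitz and the atom's mark is uniform. So, given the atom times, the first disagreement occurs at a given atom with probability $O(d^{-1/2})$. The two output rates differ by at most $O(d^{-1/2})\,\mathbb En^2$.

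For large $d$, then, $\mathcal T$ preserves the two subsets of $\mathcal K$ with rates in $[0,r_0]$ and in $[r_1,\Lambda]$. Both are non-empty, convex and compact. By the Schauder–Tychonoff theorem, each contains a fixed point.

Given a fixed point $\mu$, cut the tree at a finite depth and feed it independent trains of law $\mu$. The resulting laws are consistent as the depth grows, so they define a stationary law on $\mathcal N_d$.

Any finite set of neurons is generated by causal Poisson thinning in a deep enough truncation. Thus there are no simultaneous spikes, and the compensator identity holds against the past of any finite set of neurons. By a monotone class argument it holds against the whole past. The two fixed points give different output rates. ∎

### 9.2 Proof of part 1

Choose $0<w<\alpha_0$ and $0<b<2\beta_0$ with $we^{b/2}>1$. Then choose $\Lambda\ge b+w+1$ and $\tau\in(0,1]$ such that
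$$w+b/\Lambda\le\alpha_0,\qquad b/2+\Lambda w\tau/2\le\beta_0.$$
Take $r_1>0$ with $r_1+e^{-b/2}/w<1$. Finally, take $\theta\in(0,wr_1)$ so small that
$$1+\frac{e^{\theta-b/2}}{wr_1-\theta}<\frac1{r_1}.\tag{11}$$

The unit is a single neuron with $\psi(y)=\min\{\Lambda,(y+b-\theta)_+\}$. It has one signal pool and one pool of pacemakers. Each pacemaker has rate $\Lambda$, weight $-b/(d\Lambda)$ and kernel $\mathbf 1_{[0,1]}$.

Then $\mathcal N_d$ is a cascade with all $\Lambda_i=\Lambda$, and
$$\alpha=w+b/\Lambda,\qquad\beta=b/2+\Lambda w\tau/2,\qquad\varepsilon\le\alpha/d.$$
At time $x$ after its last spike, the ideal unit fires at rate
$$H_r(x)=\psi\big(wr\min(1,x/\tau)-b\min(1,x)\big).$$

If $r\le r_0:=\theta/w$, then $H_r$ vanishes on $[1,\infty)$. The neuron never fires after a gap, so $\Phi(r)=0$.

If $r\ge r_1$, then $H_r(x)\ge b(1-x)-\theta$ on $[0,1]$, and $H_r\ge wr_1-\theta$ on $[1,\infty)$. The output is a stationary renewal process, and
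$$\frac1{\Phi(r)}=\int_0^\infty e^{-\int_0^xH_r}\,dx\le1+\frac{e^{\theta-b/2}}{wr_1-\theta}.$$
By (11), Lemma 8 applies. ∎

### 9.3 Proof of part 2

Fix $0<w<\min(1,\alpha_0)$. Let $R$ be large, and put $p=R^{-3/2}$ and $\tau=1/R$. The unit consists of the following neurons.

* A Poisson neuron $P$ has rate $\Lambda_P=p/R$. It acts on every other neuron of the unit with weight $-2$ and kernel $\mathbf 1_{[0,R]}$.
* Neurons $A_1,\dots,A_n$ each have a signal pool and the rate function $\psi_A(y)=\min\{1,(y+2-w(1-p/2))_+\}$.
* The output $B$ receives each $A_l$ with weight $w/n$ and kernel $g$. Its rate function is $\psi_B(y)=\min\{1,(y+2)_+\}$.

Then $\alpha=w+2p$ and $\beta=w\tau/2+pR$. These are at most $\alpha_0$ and $\beta_0$ for large $R$.

A neuron $A_l$ or $B$ fires at rate $1$ unless it remembers a spike of $P$ from the last $R$ time units. Put $r_0=1-p/2$ and $r_1=1-p/4$. We estimate $\Phi(r)=\mathbb E\lambda^B_0$ in the ideal unit by conditioning on $P$. Asymptotic notation refers to $R\to\infty$.

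**Low input: $r\le r_0$.** With probability $p+o(p)$, the neuron $P$ spikes at some time $s\in(-R,-\tau)$. Then no $A_l$ fires in $(s,0)$, since its rate is zero while it remembers that spike.

Until $B$ fires after $s$, its rate is at most its excitatory input. That input has mean at most $w$ and vanishes on $(s+\tau,0]$. So, with conditional probability at least $1-w\tau$, the neuron $B$ does not fire in $(s,0)$ and $\lambda^B_0=0$. Hence
$$\Phi(r)\le1-p+o(p),$$
uniformly in $n$ and in $r\le r_0$.

**High input: $r\ge r_1$.** Put $\eta=wp/4$ and $L=R^{7/8}$. Then $\eta L\to0$ and $\eta L^2\to\infty$.

If $P$ has no spike in $[-R,0)$, then $\lambda^B_0=1$. Otherwise, outside an event of probability $O(p^2+pL/R)=o(p)$, the neuron $P$ has exactly one spike $s$ in $(-2R,0)$, and $s\in(-R,-L)$. Fix such a realisation of $P$.

The $A_l$ are conditionally independent. From time $s+\tau$ until its first spike after $s$, each has rate at least $\eta$. After that spike it has rate $1$ up to time $0$. For large $R$, its mean rate on $(s+L/2,0)$ is therefore at least
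$$1-e^{-\eta(L/2-\tau)}\ge\eta L/3.$$

Given also the $A_l$, the probability that $B$ does not fire in $(s,0)$ is at most
$$\exp\Big(-\int_{s+L/2+\tau}^{s+L}\min\Big\{1,\frac w{n\tau}\sum_{l=1}^nZ^{A_l}((t-\tau,t))\Big\}\,dt\Big).$$
The scaled sum inside the minimum has mean at least $w\eta L/3$. For fixed $R$ its variance is $O(1/n)$, uniformly in $r$, $t$ and the realisation of $P$. We may thus choose $n=n(R)$ so that the expectation of this bound is at most
$$\exp(-w\eta L^2/7)+1/R=o(1).$$

If $B$ does fire in $(s,0)$, it forgets the spike of $P$, and $\lambda^B_0=1$. Hence $\Phi(r)\ge1-o(p)$ uniformly in $r\in[r_1,1]$.

For large $R$, both hypotheses of Lemma 8 hold with $\Lambda=1$. The network $\mathcal N_d$ is acyclic, which completes the proof. ∎
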